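\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\usc}{u_{\mathrm{sc}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exterior correlations and the law of a random potential]
{A short proof that exterior correlations determine the law of a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plane waves are sent through a compactly supported random potential from several
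directions at once, and the jumps of the scattered wave across the outgoing fronts
are correlated. Caro, Helin, Kujanp\"a\"a and Lassas showed that these correlations
determine the moments of the potential and, under exponential integrability, its
law. We give a short proof of both theorems. One choice of test function extracts
the jump from the weak form of the wave equation, and another turns the data into
the Fourier transform of the moment map. No wave expansion, remainder estimate,
regularisation or Radon inversion is needed, and the recovery of the moments uses
no derivatives of the potential.
\end{abstract}

\maketitle

\section{Introduction}

When a medium changes at random from one experiment to the next, the natural
unknown is its probability distribution. Correlation based imaging looks for this
distribution in averages of products of measurements. Caro, Helin, Kujanp\"a\"a
and Lassas \cite{CHKL} found a scattering experiment in which such averages
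determine the whole law of a random potential. The purpose of this paper is to give
an elementary proof of their results.

Let $n\ge2$, and let $V$ be a real, time-independent random potential, that is, a
Borel measurable map from a probability space $(\Omega,\mathbb{P})$ into
$H^2(\R^n)$. Given distinct directions $\tilde\theta_1,\dots,\tilde\theta_N\in\Sph$,
consider
\begin{equation}\label{eq:problem}
(\Box-V(x))u=0,\qquad
u=\sum_{l=1}^N\delta(t-x\cdot\tilde\theta_l)+\usc,\qquad
\usc=0\ \text{ for } t\ll0,
\end{equation}
where $\Box=\partial_t^2-\Delta$. If $\theta$ is one of the incoming directions,
the scattered wave $\usc$ jumps across the front
\[
\Sigma_\theta:=\{(x,t)\in\R^{n+1}: t=x\cdot\theta\}.
\]
We write $[\usc]_\theta(x)$ for the jump at the point $(x,x\cdot\theta)$; the
definition is given in Section~\ref{sec:prelim}.

Now let $\bt=(\theta_1,\dots,\theta_k)\in(\Sph)^k$, with repetitions allowed, and
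take its distinct entries as the incoming directions in \eqref{eq:problem}. The
\emph{exterior data} of order $k$ is the family, indexed by $\bt$, of distributions
\begin{equation}\label{eq:data}
D^k(\bx,\bt):=\E\Big(\lim_{s\to\infty}\prod_{j=1}^k[\usc]_{\theta_j}(x_j+s\theta_j)\Big),
\qquad \bx=(x_1,\dots,x_k)\in\R^{nk}.
\end{equation}
It records the correlations between $k$ detectors placed far behind the potential.
The restriction $n\ge2$ is implicit in \cite{CHKL} and is necessary: on the line,
the data involves only the number $\int V\,dx$.

\subsection{The Results}

The hypotheses are those of \cite{CHKL}:
\begin{enumerate}
\item[(C1)] with probability one, $V\in H^2(\R^n)\cap L^\infty(\R^n)$;
\item[(C2)] with probability one, $\supp V$ lies in a fixed compact set;
\item[(C3)] $\E\,e^{a\|V\|_{H^2}}<\infty$ for some $a>0$.
\end{enumerate}
We fix $R>0$ so that the compact set in (C2) is contained in $B(0,R)$. The
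following statements are Theorem~1.1, Corollary~1.1 and Theorem~1.2 of \cite{CHKL}.

\begin{theorem}\label{thm:moments}
Assume \textup{(C1)} and \textup{(C2)}, and let $k\in\mathbb{N}$. Then $D^k$
uniquely determines the moment map
\[
M^k(\bx)=\E\Big(\prod_{j=1}^kV(x_j)\Big),\qquad M^k\in\mathcal{E}'(\R^{nk}).
\]
\end{theorem}

Here, as in \cite{CHKL}, the statement presupposes that $M^k$ exists. We need this
only in the weak sense \eqref{eq:weakM} below, and we make no other integrability
assumption. The proof yields an explicit formula. When $M^k$ is an integrable
function, it reads
\[
\widehat{M^k}(\bxi)=2^k\int_{\theta_1^\perp\times\dots\times\theta_k^\perp}
e^{-i\by\cdot\bxi}D^k(\by,\bt)\,d\by
\qquad\text{whenever }\theta_j\cdot\xi_j=0\text{ for all }j.
\]
The assumption $V\in H^2$ plays no part in the proof of Theorem~\ref{thm:moments}:
bounded potentials suffice.

\begin{corollary}\label{cor:gauss}
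Two Gaussian fields as in Theorem~\ref{thm:moments} with the same data $D^1$ and
$D^2$ have the same law.
\end{corollary}

\begin{theorem}\label{thm:law}
Suppose that $V$ and $W$ satisfy \textup{(C1)}, \textup{(C2)} and \textup{(C3)},
and that $D_V^k=D_W^k$ for all $k\in\mathbb{N}$. Then
$V_*\mathbb{P}=W_*\mathbb{P}$ as Borel measures on $H^2(\R^n)$.
\end{theorem}

\subsection{Previous literature}

The only earlier proof of these theorems known to us is the one in \cite{CHKL},
and we keep its order of steps: from jumps to line integrals, then to moments, then
to the law. That proof first treats smooth potentials, by a progressing wave
expansion and by inversion of the Radon transform in $\R^{nk}$. It reaches
non-smooth potentials by placing a remainder in $H^1_{\mathrm{loc}}$ through an
initial-boundary value problem, and by mollifying the data. The law is then obtained
from a theorem on the multivariate moment problem and Kolmogorov's extension
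theorem. None of these tools is used below. The main saving is in
Proposition~\ref{prop:jump}, which computes the jump of an arbitrary locally
integrable solution without approximating it or proving any Sobolev regularity
for it.

The ideas that we use instead are classical. The transport of jumps along rays is
treated by Courant and Lax \cite{CL}. For smooth potentials, the formula in
Proposition~\ref{prop:jump} appears in Rakesh and Uhlmann \cite[Theorem~1]{RU};
see also Rakesh and Salo \cite[Proposition~1.1]{RS}. Our derivation is the weak
form argument familiar from the Rankine--Hugoniot conditions, with a test function
that solves the adjoint transport equation.

The inversion step is the Fourier slice theorem \cite[Chapter~II]{Nat}, written
with test functions and applied in each of the $k$ variables. The use of that
theorem on correlations of projections goes back to Kam \cite{Kam} in electron
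microscopy; see Balanov, Bendory and Edidin \cite{BBE} for higher moments. The
passage from moments to the law combines the Cram\'er--Wold device \cite{CW} with
the usual argument by analytic characteristic functions \cite[Section~30]{Bil}.
Petersen \cite{Pet} reduces the multivariate moment problem to one dimension in a
similar spirit. We include the short proofs of the forms that we need.

For other data the situation is different. The works \cite{LPS,CHL} use a single
realisation of a Gaussian potential and recover the principal symbol of its
covariance operator. C\^arstea \cite{Car} shows that finitely many moments of a
random Dirichlet-to-Neumann map need not determine even the mean potential. In the
present problem each measurement is linear in $V$, which is why $D^k$ alone
gives $M^k$.

\section{Proofs of the Results}

\subsection{Preliminary Definitions}\label{sec:prelim}

The brackets $\langle\cdot,\cdot\rangle$ denote the bilinear pairing of
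distributions with test functions. The ray transform in the direction $\theta$ is
\[
X_\theta f(x):=\int_\R f(x+r\theta)\,dr .
\]

Fix a realisation of $V$. A solution of \eqref{eq:problem} is a function
$\usc\in L^1_{\mathrm{loc}}(\R^{n+1})$ that vanishes for $t\ll0$ and satisfies
\begin{equation}\label{eq:weak}
\iint\usc\,(\Box-V)\Phi\,dx\,dt=\sum_{l=1}^N\int V(x)\,\Phi(x,x\cdot\tilde\theta_l)\,dx,
\qquad\Phi\in C_c^\infty(\R^{n+1}).
\end{equation}
For $\psi\in C_c^\infty(\R^n)$, the function
\begin{equation}\label{eq:g}
g(\tau):=\int\usc(x,x\cdot\theta+\tau)\,\psi(x)\,dx
\end{equation}
is locally integrable on $\R$. The jump across $\Sigma_\theta$ is the difference of
the one-sided traces,
\begin{equation}\label{eq:jumpdef}
\langle[\usc]_\theta,\psi\rangle:=g(0+)-g(0-),
\end{equation}
where $g$ may be modified on a null set. We show below that these limits exist.
The Appendix recalls why a solution exists and checks that \eqref{eq:jumpdef} is
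the jump used in \cite{CHKL}.

Expectations of random distributions are taken weakly. Thus $M^k$ is the
distribution for which
\begin{equation}\label{eq:weakM}
\langle M^k,f_1\otimes\dots\otimes f_k\rangle=\E\prod_{j=1}^k\langle V,f_j\rangle,
\qquad f_1,\dots,f_k\in C^\infty(\R^n),
\end{equation}
the products on the right being integrable, and \eqref{eq:data} is read in the same
way with test functions in $C_c^\infty(\R^n)$. If $\E\|V\|_{L^1}^k<\infty$, then by
Fubini's theorem $M^k$ exists and equals the pointwise expectation. In particular,
(C2) and (C3) imply that $M^k$ exists for every $k$.

\subsection{The jump for a fixed potential}

\begin{proposition}\label{prop:jump}
Let $V\in L^\infty(\R^n)$ be supported in $B(0,R)$, let $\usc$ be any solution of
\eqref{eq:problem}, and let $\theta$ be one of the incoming directions. Then
\[
[\usc]_\theta(x)=\frac12\int_{-\infty}^0V(x+r\theta)\,dr .
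\]
\end{proposition}

\begin{proof}
Given $\psi\in C_c^\infty(\R^n)$ and $h\in C_c^\infty(\R)$, put
\[
\varphi(x):=\frac12\int_0^\infty\psi(x+r\theta)\,dr,\qquad
\Phi(x,t):=\varphi(x)\,h(t-x\cdot\theta).
\]
Then $\varphi$ is smooth and $2\theta\cdot\nabla\varphi=-\psi$. The terms with
$h''$ in $\Box\Phi$ cancel because $|\theta|=1$, so
\[
(\Box-V)\Phi=-\psi(x)\,h'(t-x\cdot\theta)-(\Delta\varphi+V\varphi)(x)\,h(t-x\cdot\theta).
\]

The support of $\varphi$ lies in the half-tube $\supp\psi-[0,\infty)\theta$. On the
part of this tube where $x\cdot\theta$ is bounded below, $x$ is bounded. Since
$\usc$ vanishes for $t\ll0$, Fubini's theorem therefore shows that
\[
b(\tau):=\int\usc(x,x\cdot\theta+\tau)\,(\Delta\varphi+V\varphi)(x)\,dx
\]
belongs to $L^1_{\mathrm{loc}}(\R)$. For the same reason
$\supp\Phi\cap\{t\ge-T\}$ is compact for every $T$. Neither side of \eqref{eq:weak}
depends on the values of $\Phi$ for $t\ll0$, so we may cut $\Phi$ off there and use
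it as a test function. With $t=x\cdot\theta+\tau$ and $g$ as in \eqref{eq:g}, this
gives
\begin{equation}\label{eq:key}
-\int g\,h'\,d\tau=\int b\,h\,d\tau+
\sum_{l=1}^N\int V(x)\varphi(x)\,h\big(x\cdot(\tilde\theta_l-\theta)\big)\,dx .
\end{equation}

Exactly one $\tilde\theta_l$ equals $\theta$, and its term is
$\langle V,\varphi\rangle h(0)$. In each of the other terms we integrate first over
the hyperplanes $x\cdot(\tilde\theta_l-\theta)=\tau$. As $V\varphi\in L^1(\R^n)$,
the term becomes $\int c_l\,h\,d\tau$ with $c_l\in L^1(\R)$ independent of $h$.
Hence \eqref{eq:key} says that
\[
g'-\langle V,\varphi\rangle\,\delta_0\in L^1_{\mathrm{loc}}(\R).
\]
Thus, outside a null set, $g$ is a continuous function plus
$\langle V,\varphi\rangle$ times the Heaviside function. Consequently
\[
g(0+)-g(0-)=\langle V,\varphi\rangle
=\int\psi(x)\,\frac12\int_{-\infty}^0V(x+r\theta)\,dr\,dx . \qedhere
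\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments}}

By Proposition~\ref{prop:jump}, almost surely
$[\usc]_{\theta_j}(x+s\theta_j)=\frac12X_{\theta_j}V(x)$ once $s>R+|x|$. So on
bounded sets the product in \eqref{eq:data} is constant for large $s$. Fubini's
theorem gives $\langle X_\theta V,\psi\rangle=\langle V,X_\theta\psi\rangle$, and
therefore
\begin{equation}\label{eq:DM}
2^k\langle D^k(\cdot,\bt),\psi_1\otimes\dots\otimes\psi_k\rangle
=\E\prod_{j=1}^k\langle V,X_{\theta_j}\psi_j\rangle,
\qquad\psi_j\in C_c^\infty(\R^n).
\end{equation}
The expectation exists by \eqref{eq:weakM}.

Let $\bxi=(\xi_1,\dots,\xi_k)\in\R^{nk}$. Since $n\ge2$, we can pick unit vectors
$\theta_j\perp\xi_j$. Take $\alpha\in C_c^\infty(\R)$ with $\int\alpha=1$ and
$\beta\in C_c^\infty(\R^n)$ with $\beta=1$ on $B(0,R)$, and set
\[
\psi_j(x):=e^{-ix\cdot\xi_j}\,\beta\big(x-(x\cdot\theta_j)\theta_j\big)\,\alpha(x\cdot\theta_j).
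\]
This function is smooth and compactly supported. Its first two factors are constant
along lines parallel to $\theta_j$, so $X_{\theta_j}\psi_j(x)=e^{-ix\cdot\xi_j}$ on
$B(0,R)$. Now \eqref{eq:DM} and \eqref{eq:weakM} give
\[
2^k\langle D^k(\cdot,\bt),\psi_1\otimes\dots\otimes\psi_k\rangle
=\E\prod_{j=1}^k\langle V,e^{-ix\cdot\xi_j}\rangle=\widehat{M^k}(\bxi).
\]
The data thus determines the Fourier transform of the compactly supported
distribution $M^k$ at every point, and hence determines $M^k$. \qed

\subsection{Proof of Theorem \ref{thm:law}}

We first state the Cram\'er--Wold device in the form that we need.

\begin{lemma}\label{lem:CW}
Let $V$ and $W$ be random elements of $H^2(\R^n)$. If
$\E e^{i\langle V,f\rangle}=\E e^{i\langle W,f\rangle}$ for all real
$f\in C_c^\infty(\R^n)$, then $V$ and $W$ have the same law.
\end{lemma}

\begin{proof}
Give $H^2$ the equivalent inner product
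$(v,w)=\langle(1-\Delta)v,(1-\Delta)w\rangle$. Since $C_c^\infty$ is dense, the
Gram--Schmidt process produces an orthonormal basis of real functions
$e_j\in C_c^\infty$. Let $P_m$ be the orthogonal projection onto the span of
$e_1,\dots,e_m$. Every real linear combination of the coordinates
$(v,e_j)=\langle v,(1-\Delta)^2e_j\rangle$ has the form $\langle v,f\rangle$ with
real $f\in C_c^\infty$. So the finite-dimensional random vectors $P_mV$ and $P_mW$
have the same characteristic function, and hence the same law. Since $P_mv\to v$
for every $v\in H^2$, dominated convergence gives $\E G(V)=\E G(W)$ for all bounded
continuous $G:H^2\to\R$.
\end{proof}

Let $V$ and $W$ be as in Theorem~\ref{thm:law}. Fix a real $f\in C_c^\infty(\R^n)$
and put $Y=\langle V,f\rangle$ and $Z=\langle W,f\rangle$. By
Theorem~\ref{thm:moments},
\begin{equation}\label{eq:YZ}
\E Y^k=\langle M_V^k,f^{\otimes k}\rangle=\langle M_W^k,f^{\otimes k}\rangle=\E Z^k,
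\qquad k\ge1 .
\end{equation}
Since $|\langle v,f\rangle|\le\|f\|_{L^2}\|v\|_{H^2}$, condition (C3) provides
$c>0$ such that $e^{c|Y|}$ and $e^{c|Z|}$ are integrable. The function
\[
z\mapsto\E e^{izY}-\E e^{izZ}
\]
is then holomorphic in the strip $|\operatorname{Im}z|<c$. By \eqref{eq:YZ} its
Taylor series at $0$ vanishes, so it vanishes throughout the strip, and in
particular at $z=1$. Lemma~\ref{lem:CW} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Theorem~\ref{thm:moments} gives \eqref{eq:YZ} for $k=1,2$. The variables $Y$ and
$Z$ are Gaussian, so $\E e^{iY}=\E e^{iZ}$, and Lemma~\ref{lem:CW} applies.
\end{proof}

\section{Appendix: The Scattered Wave and the Exterior Data}

This section confirms that the objects of Section~\ref{sec:prelim} exist and agree
with those of \cite{CHKL}.

\subsection*{Existence of the scattered wave}
Let $V$ be real, bounded and supported in $B(0,R)$. The operator $A=-\Delta-V$,
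with domain $H^2$, is self-adjoint in $L^2(\R^n)$ and bounded below. With $H$ the
Heaviside function, the source $F(t)=V\sum_lH(t-x\cdot\tilde\theta_l)$ belongs to
$C(\R;L^2)$ and vanishes for $t<-R$. By the spectral theorem, Duhamel's formula
\[
U(t)=\int_{-\infty}^t\frac{\sin\big((t-s)\sqrt A\big)}{\sqrt A}\,F(s)\,ds
\]
defines $U\in C^1(\R;L^2)$ with $(\Box-V)U=F$ and $U=0$ for $t<-R$. Since $V$ does
not depend on time, $\usc:=\partial_tU\in C(\R;L^2)$ satisfies \eqref{eq:weak}.
Uniqueness is not needed, because Proposition~\ref{prop:jump} assigns the same
jump to every locally integrable solution.

\subsection*{The definition of the jump}
In \cite[Section~2.1]{CHKL} the scattered wave is split, outside the ball, as
$\widetilde u+u_R$. Here $u_R\in H^1_{\mathrm{loc}}$, and $\widetilde u$ has
distributional restrictions to the hyperplanes $t=x\cdot\theta+\tau$ for small
$\tau\ne0$. The jump is defined there as the difference of the limits of these
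restrictions as $\tau\to0\pm$.

Take any such splitting, and let $\psi$ be supported outside the closed ball. Then
the function \eqref{eq:g} splits as $g=\widetilde g+g_R$. For almost every small
$\tau$, the number $\widetilde g(\tau)$ is the restriction of $\widetilde u$ tested
against $\psi$. The function $g_R$ lies in $H^1_{\mathrm{loc}}(\R)$, so it is
continuous and has no jump. Hence
$\widetilde g(0+)-\widetilde g(0-)=g(0+)-g(0-)$, and the two definitions agree.

\subsection*{Dependence on the directions}
The right side of \eqref{eq:DM} equals
$\langle M^k,X_{\theta_1}\psi_1\otimes\dots\otimes X_{\theta_k}\psi_k\rangle$.
This is continuous in $\bt$, since $\theta\mapsto X_\theta\psi$ is continuous from
$\Sph$ to $C^\infty(\R^n)$. It therefore makes no difference whether $D^k$ is given
for each $\bt$ or as a distribution in $(\bx,\bt)$ jointly.

\end{document}
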